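\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\kp{{\mathsf{KP}}}
\newcommand\Ord{{\mathsf{Ord}}}
\newcommand\wo{{\mathsf{WO}}}
\newcommand\dil{{\mathsf{Dil}}}
\newcommand\cl{{\mathsf{Cl}}}
\newcommand\ca{{\mathsf{CA_0}}}
\newcommand\aca{{\mathsf{ACA_0}}}

\begin{document}
\title{$\Pi^1_2$-Soundness Ordinals via Self-Reference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aguilera and Pakhomov showed that, among admissible ordinals and their limits, the $\Pi^1_2$-soundness ordinals of recursively enumerable extensions of $\aca$ are exactly those at which parameter-free $\Sigma^1_1$-reflection fails. We give a short proof based on the diagonal lemma. It needs no forcing, $\beta$-models, hyperdegrees, or infinitary proofs, and it works over every sound recursively enumerable extension of $\aca$. We also give a direct proof of their existence theorem for the $\Pi^1_2$-norm, without the decomposition theory of dilators.
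\end{abstract}
\keywords{Proof Theory, Dilator, Soundness Ordinal, Admissible Ordinal, Diagonal Lemma}
\subjclass[2020]{03F15, 03F35 (primary), 03D60, 03F40 (secondary)}
\maketitle
\numberwithin{equation}{section}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
This note gives a short proof of the theorem of Aguilera and Pakhomov \cite{AP} which determines the admissible ordinals that measure the $\Pi^1_2$-soundness of a theory.

Ordinal analysis describes the $\Pi^1_1$ theorems of a theory through the recursive orders which it proves to be wellfounded. One quantifier higher, the role of wellorders is played by the \emph{dilators} of Girard \cite{Gi81}. Provable dilators were studied as functions on the ordinals by Catlow \cite{Ca94} and Pakhomov-Walsh \cite{PW}, and as functors in \cite{AP}. For later developments, see Jeon \cite{Jeon24,Jeon25}. Two of the invariants introduced in \cite{AP} concern us here: an ordinal attached to each $\Pi^1_2$-unsound theory, and a dilator attached to each $\Pi^1_2$-sound one.

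\subsection{The Spectrum Problem for admissible ordinals}
Call a recursive pre-dilator $D$ a \emph{provable dilator} of $T$ if $T$ proves that $D$ is a dilator. An unsound theory may be wrong about this, and one can record where its first mistake occurs.

\begin{definition}[\cite{AP}]
The \emph{$\Pi^1_2$-soundness ordinal} $o^1_2(T)$ is the least $\alpha$ such that $D(\alpha)$ is illfounded for some provable dilator $D$ of $T$. It is $\infty$ if there is no such $\alpha$.
\end{definition}

The Spectrum Problem asks for the possible values of $o^1_2(T)$. Our main subject is the following theorem of \cite[\S 6]{AP}.

\begin{thmx}[Aguilera-Pakhomov]\label{thmA}
For an ordinal $\alpha$ which is admissible or a limit of admissibles, the following are equivalent:
\begin{enumerate}
\item some recursively enumerable extension $T$ of $\aca$ has $o^1_2(T)=\alpha$;
\item $\alpha$ is not parameter-free $\Sigma^1_1$-reflecting.
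\end{enumerate}
\end{thmx}

Given (2), it is not hard to write down a theory which makes a mistake at $\alpha$. The difficulty is to show that it makes none earlier. In \cite{AP}, the theory is obtained from Girard's completeness theorem for $\beta$-logic and says, in effect, that $\alpha$ does not exist. Earlier mistakes are excluded by constructing $\beta$-models of prescribed admissible height. That construction uses Sacks' forcing with pointed perfect trees, an existence theorem for $\beta$-models with bounded hyperjumps, and a theorem of Spector on hyperdegrees.

We change the theory so that no model has to be constructed. Our $T$ is $\aca$ together with one self-referential axiom:
\begin{center}
\emph{no wellorder of length at least $\alpha$ is closed under the provable dilators of $T$.}
\end{center}
If $T$ made a mistake below $\alpha$, the axiom would be true, and then $T$ would make no mistakes at all. So $T$ makes no mistake below $\alpha$. By admissibility, $\alpha$ is then closed under the provable dilators of $T$, so the axiom fails at $\alpha$. This is carried out in \S\ref{SectAdmissible}. The argument applies unchanged to any sound recursively enumerable extension of $\aca$ in place of $\aca$.

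Using self-reference to obtain a false axiom with no simple false consequences is an old idea in first-order arithmetic. Our axiom is modelled on Jeroslow's sentence \cite{Jer73}, which asserts its own refutability, and on the partially conservative sentences of Kreisel, Guaspari, and others (see Lindstr\"om \cite[Chapter 5]{Li97}). A fixed point involving comparisons of wellorders was recently applied to a different problem, on $\omega$-model reflection, by Ichikawa and independently by Yokoyama (see \cite{Ic26}). Aguilera and Pakhomov return to the Spectrum Problem, for arbitrary epsilon numbers, in \cite{APb}; we have not been able to compare our argument with the text of that article.

\subsection{The $\Pi^1_2$-norm}
The \emph{$\Pi^1_2$-norm} $|T|_{\Pi^1_2}$ is the least upper bound of the provable dilators of $T$ in the class of dilators, preordered by embeddability. The basic result about it is the following theorem of \cite[\S 3]{AP}.

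\begin{thmx}[Aguilera-Pakhomov]\label{thmB}
Every $\Pi^1_2$-sound, recursively enumerable extension of $\aca$ has a recursive $\Pi^1_2$-norm, unique up to bi-embeddability.
\end{thmx}

The original proof sums the provable dilators, applies Girard's decomposition theorem to this sum and to a given upper bound, and takes minima of indices of components. In \S\ref{SectNorm}, we keep the sum and the idea of taking minima, but minimize the values of the embeddings themselves. The decomposition is then unnecessary. Sections \ref{SectAdmissible} and \ref{SectNorm} are independent, and neither uses any result of \cite{AP}.

\section{Preliminaries}\label{SectPrelim}
We fix our conventions and state the textbook facts that will be used.\\

\paragraph{\textbf{Second-Order Arithmetic}}
A theory in the language of Second-Order Arithmetic is \emph{sound} if its axioms are true in $(\mathbb N,\mathcal P(\mathbb N))$. Formulas have no free variables other than those shown. A countable linear order $X$ is coded by the set of all $\langle i,j\rangle$ with $i\leq_X j$, where the pairing function satisfies $i,j\leq\langle i,j\rangle$. We write $X_{<x}$ for the initial segment below $x$, and $\wo(X)$ for ``$X$ is a wellorder.'' The sequence of the first $m$ values of $f$ is $f[m]$, and sets are identified with their characteristic functions. We use two syntactic facts.
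\begin{itemize}
\item \emph{G\"odel's diagonal lemma.} For each formula $\chi(n)$ there is a sentence $\theta$ such that $\aca\vdash\theta\leftrightarrow\chi(\ulcorner\theta\urcorner)$.
\item \emph{Kleene's normal form} \cite[Lemma V.1.4]{Si09}. For each $\Sigma^1_1$ formula $\psi(X)$ there is a bounded formula $R$ such that $\aca\vdash\psi(X)\leftrightarrow\exists f\,\forall m\,R(X[m],f[m])$.
\end{itemize}

The \emph{Kleene-Brouwer ordering} of a tree of finite sequences from a linear order $W$ puts $s<t$ if $s$ properly extends $t$ or is smaller at their first disagreement. An infinite branch gives a descending sequence. If $W$ is a wellorder, the converse holds, provably in $\aca$: given $s_0>s_1>\cdots$, arithmetical induction on $n$ shows that $s_k[n]$ is defined and constant for all large $k$, and these eventual values form a branch.\\

\paragraph{\textbf{Constructibility}}
An ordinal $\kappa$ is \emph{admissible} if $L_\kappa\models\kp$. Here $\kp$ includes Infinity, so $\kappa>\omega$. A $\Sigma^1_1$ sentence of set theory consists of existential quantifiers over relations followed by a first-order formula. An ordinal $\alpha$ is \emph{parameter-free $\Sigma^1_1$-reflecting} if each such sentence true in $L_\alpha$ is true in some $L_\gamma$ with $\gamma<\alpha$. We use two facts about $L$.
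\begin{itemize}
\item There is a first-order sentence $\lambda$ whose transitive set models are exactly the $L_\gamma$ with $\gamma>\omega$ a limit ordinal \cite[Chapter 13]{Je03}. We take $\lambda$ to include Extensionality.
\item If $\kappa$ is admissible, every wellorder which is an element of $L_\kappa$ has order type less than $\kappa$ \cite[\S V.3]{Ba75}.
\end{itemize}
\medskip

\paragraph{\textbf{Dilators}}
A \emph{pre-dilator} is an endofunctor $D$ of the category of linear orders and embeddings which preserves direct limits and pullbacks. It is a \emph{dilator} if it sends wellorders to wellorders; it suffices to check the countable ones. Dilators are identified with their restrictions to wellorders, and an \emph{embedding} between them is a natural transformation.

Each element of $D(X)$ has the form $D(u)(t)$, with $u\colon n\to X$ increasing, $n$ finite, and $t\in D(n)$. The pair $(u,t)$ is unique if $n$ is minimal, and we identify the element with this pair. Which pairs occur, and how two of them compare, is determined by the restriction of $D$ to finite ordinals and the relative order of the finitely many points of $X$ involved (see \cite{Gi81}).

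If this restriction is recursive, with index $e$, we say that $D$ is \emph{recursive}, call $e$ a \emph{code}, and write $D=D_e$. The set of codes is arithmetical. By the description above, $D_e(X)$ is arithmetical in $X$, uniformly in $e$. Likewise, for each code $e$, a single formula without parameters defines $D_e(\gamma)$ over $L_\gamma$ for all limit $\gamma>\omega$. Let $\dil(e)$ be the $\Pi^1_2$ formula
\[\text{$e$ is a code}\ \wedge\ \forall X\,\big(\wo(X)\to\wo(D_e(X))\big).\]
Formally, the provable dilators of $T$ are the $D_e$ such that $e$ is a code and $T\vdash\dil(e)$.

The next lemma is the usual proof, by a Shoenfield tree, that being a dilator is $\Pi^1_2$-complete. That result is due to Girard; see Catlow \cite{Ca94} for its provability in $\aca$. We include the construction because we need to know where the tree is illfounded.

\begin{lemma}\label{LemmaTree}
For each $\Sigma^1_1$ formula $\psi(X)$ there is a recursive pre-dilator $F$ such that:
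\begin{enumerate}
\item\label{Tree1} if a linear order $X$ with field $\mathbb N$ satisfies $\psi$, then $F(X)$ is illfounded;
\item\label{Tree2} $\aca$ proves that if no wellorder satisfies $\psi$, then $F$ is a dilator.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\exists f\,\forall m\,R(X[m],f[m])$ be a normal form of ``$X$ is a linear order with field $\mathbb N$, and $\psi(X)$.'' We argue in $\aca$. For a linear order $Y$, let $U(Y)$ consist of all $(p,q,y)\in 2^n\times\mathbb N^n\times Y^n$, for $n\in\mathbb N$, such that
\begin{itemize}
\item $R(p[m],q[m])$ for all $m\leq n$; and
\item $y(i)<_Y y(j)$ whenever $i\neq j$, $\langle i,j\rangle<n$, and $p(\langle i,j\rangle)=1$.
\end{itemize}
View $U(Y)$ as a tree on $2\times\mathbb N\times Y$, order this product lexicographically, and let $F(Y)$ be the Kleene-Brouwer ordering of $U(Y)$.

For an embedding $g\colon Y\to Y'$, put $F(g)(p,q,y)=(p,q,g\circ y)$. This is an embedding, and its range consists of exactly those nodes whose finitely many entries from $Y'$ lie in the range of $g$. Hence the functor $F$ preserves direct limits and pullbacks. Its restriction to finite ordinals is recursive.

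The tree $U(Y)$ has an infinite branch if and only if some linear order with field $\mathbb N$ satisfies $\psi$ and embeds into $Y$. Taking $Y=X$ gives \eqref{Tree1}. If $Y$ is a wellorder and $F(Y)$ is not, then $U(Y)$ has a branch. The resulting order satisfies $\psi$, and it is a wellorder because it embeds into $Y$. This gives \eqref{Tree2}.
\end{proof}

\section{Admissible $\Pi^1_2$-soundness ordinals}\label{SectAdmissible}
In this section, we prove Theorem \ref{thmA}. We begin by putting each of the two hypotheses on $\alpha$ into the form in which it will be used.

\begin{lemma}\label{LemmaClosed}
Let $\alpha$ be admissible or a limit of admissibles, let $\beta<\alpha$, and let $D$ be a recursive pre-dilator. If $D(\beta)$ is wellfounded, then its order type is less than $\alpha$.
\end{lemma}
\begin{proof}
Choose an admissible $\kappa$ with $\beta<\kappa\leq\alpha$. The order $D(\beta)$ is definable from $\beta$ over $L_{\beta+\omega\cdot2}$, so it belongs to $L_\kappa$. Its order type is therefore less than $\kappa$.
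\end{proof}

\begin{lemma}\label{LemmaDefinable}
Let $\alpha>\omega$ be a limit ordinal which is not parameter-free $\Sigma^1_1$-reflecting. Then $\alpha$ is countable, and there is a $\Sigma^1_1$ formula $\sigma(X)$ of Second-Order Arithmetic which holds of a wellorder $X$ if and only if $X$ has order type at least $\alpha$.
\end{lemma}
\begin{proof}
Let $\varphi$ be a $\Sigma^1_1$ sentence which holds in $L_\alpha$ and at no earlier level. Every wellfounded model of $\lambda\wedge\varphi$ collapses to some $L_\gamma$ with $\gamma\geq\alpha$. The L\"owenheim-Skolem theorem, applied to $L_\alpha$ expanded by witnesses for $\varphi$, gives a countable such model. So $\alpha$ is countable.

Let $\sigma(X)$ say that there are a relation $E$ on $\mathbb N$ and a map $r\colon\mathbb N\to X$ such that
\[(\mathbb N,E)\models\lambda\wedge\varphi\qquad\text{and}\qquad\forall i,j\,\big(i\mathrel{E}j\to r(i)<_X r(j)\big).\]
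This is $\Sigma^1_1$. If a wellorder $X$ satisfies $\sigma$, then $E$ is wellfounded, so $(\mathbb N,E)\cong (L_\gamma,\in)$ for some $\gamma\geq\alpha$, and $r$ embeds $\gamma$ into $X$. Conversely, if $\alpha$ embeds into $X$, then a copy of $L_\alpha$ and its rank function witness $\sigma(X)$.
\end{proof}

Theorem \ref{thmA} is contained in the case $S=\aca$ of the following statement.

\begin{theorem}\label{TheoremMain}
Let $\alpha$ be admissible or a limit of admissibles, and let $S$ be a sound, recursively enumerable extension of $\aca$. The following are equivalent:
\begin{enumerate}
\item\label{Main1} some recursively enumerable extension $T$ of $\aca$ has $o^1_2(T)=\alpha$;
\item\label{Main2} $\alpha$ is not parameter-free $\Sigma^1_1$-reflecting;
\item\label{Main3} $o^1_2(S+\theta)=\alpha$ for some $\Pi^1_2$ sentence $\theta$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly \eqref{Main3} implies \eqref{Main1}. Assume \eqref{Main1}, and let $D$ be a provable dilator of $T$ with $D(\alpha)$ illfounded. The $\Sigma^1_1$ sentence
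\[\lambda\ \wedge\ \text{``there is an infinite descending sequence in $D(\Ord)$''}\]
holds in $L_\gamma$ exactly when $\gamma>\omega$ is a limit and $D(\gamma)$ is illfounded. The least such $\gamma$ is $\alpha$, which proves \eqref{Main2}.

Now assume \eqref{Main2}, and take $\sigma$ from Lemma \ref{LemmaDefinable}. Let $\cl(n,X)$ be the following formula:
\begin{quote}
there is a family of maps $\langle h_{e,x}: e\in\mathbb N,\ x\in X\rangle$ such that $h_{e,x}$ embeds $D_e(X_{<x})$ into $X$ whenever $x\in X$, $e$ is a code, and $\dil(e)$ is provable from $S$ together with the sentence whose G\"odel number is $n$.
\end{quote}
The family is coded by one set and the condition on it is arithmetical, so $\cl$ is $\Sigma^1_1$. By the diagonal lemma, there is a sentence $\theta$ such that
\begin{equation}\label{eqFixed}
\aca\vdash\ \theta\leftrightarrow\lnot\exists X\,\big(\wo(X)\wedge\sigma(X)\wedge\cl(\ulcorner\theta\urcorner,X)\big).
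\end{equation}
In particular, $\theta$ is $\Pi^1_2$ up to equivalence in $\aca$. Put $T=S+\theta$, and let $\psi(X)$ be the $\Sigma^1_1$ formula $\sigma(X)\wedge\cl(\ulcorner\theta\urcorner,X)$. A wellorder of countable order type $\gamma$ satisfies $\psi$ if and only if
\begin{equation}\label{eqMeaning}
\begin{gathered}
\gamma\geq\alpha,\text{ and $D(\beta)$ embeds into $\gamma$}\\
\text{for every $\beta<\gamma$ and every provable dilator $D$ of $T$.}
\end{gathered}
\end{equation}
We only need this equivalence to be true; it does not have to be provable in $T$.

\begin{claim}\label{ClaimLower}
$o^1_2(T)\geq\alpha$.
\end{claim}
\begin{proof}
Suppose that $D(\beta)$ is illfounded for some $\beta<\alpha$ and some provable dilator $D$ of $T$. Then $D(\beta)$ embeds into no ordinal, so no $\gamma$ satisfies \eqref{eqMeaning}. By \eqref{eqFixed}, $\theta$ is true. Hence $T$ is sound and $D$ really is a dilator, contradicting the illfoundedness of $D(\beta)$.
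\end{proof}

\begin{claim}
$o^1_2(T)\leq\alpha$.
\end{claim}
\begin{proof}
Let $F$ be given by Lemma \ref{LemmaTree} for $\psi$. By \eqref{eqFixed} and Lemma \ref{LemmaTree}\eqref{Tree2}, $F$ is a provable dilator of $T$. By Claim \ref{ClaimLower} and Lemma \ref{LemmaClosed}, $\gamma=\alpha$ satisfies \eqref{eqMeaning}. Since $\alpha$ is countable, it has a copy with field $\mathbb N$, and this copy satisfies $\psi$. So $F(\alpha)$ is illfounded by Lemma \ref{LemmaTree}\eqref{Tree1}.
\end{proof}
The two claims give \eqref{Main3}.
\end{proof}

\section{Existence of the $\Pi^1_2$-norm}\label{SectNorm}
In this section, we prove Theorem \ref{thmB}. Sums of dilators are formed pointwise: $(\sum_i G_i)(X)$ is the ordered sum of the $G_i(X)$, and a morphism $f$ acts on the $i$th summand by $G_i(f)$. A sum of dilators indexed by $\mathbb N$ is again a dilator.

\begin{lemma}\label{LemmaMin}
Let $H,G_0,G_1,\hdots$ be dilators. If $G_0+\dots+G_n$ embeds into $H$ for every $n$, then so does $G=\sum_{i\in\mathbb N}G_i$.
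\end{lemma}
\begin{proof}
Choose embeddings $\eta^n\colon G_0+\dots+G_n\to H$. For a wellorder $X$ and an element $t$ of the $i$th summand of $G(X)$, put
\[\eta_X(t)=\min_{n\geq i}\eta^n_X(t),\]
the minimum being taken in the wellorder $H(X)$. If $s<t$ and $n$ attains the minimum for $t$, then $s$ is also in the domain of $\eta^n_X$, and
\[\eta_X(s)\leq\eta^n_X(s)<\eta^n_X(t)=\eta_X(t).\]
So $\eta_X$ is an embedding. Let $f\colon X\to Y$ be an embedding of wellorders. The map $H(f)$ is increasing, so it commutes with minima, and $G(f)$ preserves summands. Hence
\[H(f)(\eta_X(t))=\min_{n\geq i}H(f)(\eta^n_X(t))=\min_{n\geq i}\eta^n_Y(G(f)(t))=\eta_Y(G(f)(t)),\]
and $\eta$ is natural.
\end{proof}

\begin{theorem}
If $T$ is a $\Pi^1_2$-sound extension of $\aca$, then $|T|_{\Pi^1_2}$ exists and is unique up to bi-embeddability. It can be taken to be recursive when $T$ is recursively enumerable.
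\end{theorem}
\begin{proof}
Let $e_0,e_1,\hdots$ list all $e$ such that $T\vdash\dil(e)$. By $\Pi^1_2$-soundness, each $e_i$ codes a dilator. So $G=\sum_i D_{e_i}$ is a dilator, and each provable dilator embeds into it as a summand. The finite partial sums of $G$ are themselves provable dilators. By Lemma \ref{LemmaMin}, $G$ therefore embeds into every dilator $H$ into which all the provable dilators embed. Thus $G$ is a least upper bound, and any two least upper bounds embed into each other. If $T$ is recursively enumerable, we can take $i\mapsto e_i$ recursive, and then $G$ is recursive.
\end{proof}

\begin{remark}
The definition of the norm in \cite{AP} also asks that the embeddings between the $D_{e_i}$, $G$, and $H$ commute. Here, as in the proof given there, this holds when the embeddings $D_{e_i}\to H$ are taken to be the restrictions of $G\to H$. They cannot be prescribed in advance. Indeed, $G(0)$ has no greatest element, so the embedding of the constant dilator $1$ onto the last point of $G+1$ does not factor through $G$.
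\end{remark}

\section{Further remarks}
Admissibility entered the proof of Theorem \ref{TheoremMain} only through Lemma \ref{LemmaClosed}. The theorem therefore holds for every limit ordinal $\alpha>\omega$ which satisfies the conclusion of that lemma.

The construction in \cite{AP} has the merit of giving an axiom free of self-reference, together with $\beta$-models of it. On the other hand, $\beta$-models of the resulting theory cannot yield Theorem \ref{TheoremMain} for general $S$. For example, take $S=\Pi^1_1\text{-}\ca$ and $\alpha=\omega_1^{ck}$. Every $\beta$-model of $S$ contains a copy of $\omega_1^{ck}$ and is correct about wellfoundedness. So an extension $T$ of $S$ with $o^1_2(T)=\omega_1^{ck}$, which exists by the theorem, has no $\beta$-model at all.

Theorem \ref{TheoremMain} shows that the admissible part of the spectrum is the same over all sound recursively enumerable base theories. It leaves open the following relative form of the Spectrum Problem.

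\begin{question}
Let $S$ be a sound, recursively enumerable extension of $\aca$. Which inadmissible ordinals in the spectrum of $\aca$ are still of the form $o^1_2(T)$ when $T$ is required to extend $S$?
\end{question}

\end{document}
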